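\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
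\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ip}{\mathbf{I}_p}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tr}{\intercal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tos}{\overset{\mathrm{st}}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Fluctuations of CMJ processes without spectral assumptions]{Gaussian fluctuations of supercritical multi-type Crump--Mode--Jagers processes without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an irreducible, supercritical, non-lattice Crump--Mode--Jagers process with finitely many types, counted with a random characteristic. The known central limit theorems require that the characteristic equation has only finitely many relevant roots and that the mean has a finite expansion. We prove a central limit theorem under second moment assumptions alone. It holds outside a set of times of density zero, and an example shows that such a set cannot be avoided. Under explicit conditions, which still allow infinitely many roots, the convergence holds along all times.
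\end{abstract}

\maketitle
{\footnotesize\noindent\textbf{Keywords:} central limit theorem, general branching process, random characteristic, characteristic equation, relative entropy.\\
\textbf{MSC2020 subject classifications:} primary 60J80; secondary 60F05, 60K15.}

\tableofcontents

\section{Introduction}

In this paper we remove the spectral hypotheses from the central limit theorem of Kolesko, Ko\l odziejska and Meiners \cite{KKM} for multi-type Crump--Mode--Jagers (CMJ) processes.

\subsection{The multi-type Crump--Mode--Jagers model}

In a CMJ process, individuals give birth independently of one another, at the points of a point process that depends on their type. Each individual also carries a random score $\varphi$, its characteristic, which is a function of its age. The total score at time $t$ is denoted by $\cZ_t^\varphi$. Population sizes, birth counts and age profiles are all of this form. In the supercritical case, the law of large numbers \cite{Nerman,IM} states that $e^{-\alpha t}\cZ^\varphi_t$ tends to a multiple of a martingale limit $W$, where $\alpha>0$ is the Malthusian parameter.

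\subsection{Central limit theorems for the CMJ model}

The finer behavior depends on the roots of the equation $\det(\Ip-\Lap\bmu(z))=0$, where $\Lap\bmu$ is the Laplace transform of the reproduction intensity. Each root to the right of the \emph{critical line} $\Re z=\alpha/2$ contributes a martingale term, and the rest should be Gaussian. Results of this kind are due to Athreya \cite{Athreya} and Janson \cite{Janson04} for Markov branching processes, to Janson and Neininger \cite{JN} for fragmentations, and to Janson \cite{Janson18} in the lattice case. Iksanov, Kolesko and Meiners \cite{IKM} treated the general single-type process. For branching Markov processes on large state spaces, under a quantitative ergodicity assumption on the mean semigroup, see \cite{CZ}.

The most general result for finitely many types is \cite[Theorem 2.8]{KKM}. Besides moment conditions, it has three hypotheses:
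\begin{enumerate}[(1)]
\item $\Lap\bmu$ is finite at some point to the left of the critical line;
\item only finitely many roots lie on or to the right of that line;
\item the mean of $\cZ_t^\varphi$ has an expansion over these roots with error $O(e^{\alpha t/2}/(1+t^2))$.
\end{enumerate}
Sufficient conditions for (3) are given in \cite{Sgibnev,KMT}. Those of \cite{KMT} involve a uniform bound on $(\Ip-\Lap\bmu)^{-1}$ and on the variation of $\E[\varphi]$. Hypothesis (2) fails for \emph{every} non-lattice process with purely atomic intensity, for instance for binary splitting with lifetimes $1$ and $\sqrt2$.

Theorem \ref{thm:main} below needs none of (1)--(3), and no path regularity of $\varphi$. Two new features appear. The set of roots in the centering grows with $t$, because the full series can diverge (Section \ref{sec:BH}). Moreover, a sparse set of times is excluded. This is unavoidable: by Theorem \ref{thm:counter}, the central limit theorem along all times is false even when (1) and (2) hold and $\varphi$ is deterministic, continuous and compactly supported. Theorem \ref{thm:all} and Corollary \ref{cor:all} give convergence along all times in a class that is strictly larger than that of \cite{KKM}. Throughout, the process is non-lattice and $\varphi$ vanishes on the negative half-line.

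We take from \cite{IKM,KKM} the representation of the fluctuations as a CMJ process with centered characteristic, to which the martingale central limit theorem is applied. Summing residues in groups, along contours that avoid the roots, is classical for differential-difference equations \cite{BC} and for fractal strings \cite{LvF}. The main new ingredient is a law of large numbers for superadditive functionals of the tree (Proposition \ref{prop:LLN}). It identifies the conditional variance without any asymptotics for the mean. Its proof is in the spirit of the entropy criterion for the Liouville property of random walks \cite{KV}.

\section{Setup and main results}

\subsection{General notation}

Let $[p]=\{1,\dots,p\}$, and let $\be_1,\dots,\be_p$ be the standard basis of $\C^p$. We write $|\cdot|$ for the Euclidean norm, for Lebesgue measure, and for the generation of an individual. Laplace transforms $\Lap\nu(z)=\int e^{-zx}\nu(\dd x)$ of measures or functions, and variances, are taken entry by entry. Convolutions of matrices follow the rules of matrix multiplication. We put
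\[
c:=\alpha/2,\qquad \nu_\alpha(\dd x):=e^{-\alpha x}\nu(\dd x).
\]
Constants $C,C_1,\dots$ depend only on the law of the model, and $C$ may change from line to line. The symbol $\cN$ denotes a standard normal variable independent of the branching process. We write $X_t\tos\sqrt\zeta\,\cN$ for stable convergence, that is, $\E[\1_Be^{\ii yX_t}]\to\E[\1_Be^{-y^2\zeta/2}]$ for all $y\in\R$ and all events $B$.

\subsection{Multi-type general branching process}

Potential individuals are labeled by $\bigcup_{n\ge0}\N^n$, and they have independent, identically distributed life careers. The career of $u$ determines a copy $\bxi_u$ of a matrix $\bxi=(\xi^{ij})_{i,j\in[p]}$ of point processes on $[0,\infty)$. If $u$ has type $i$, it bears a child of type $j$ at each age that is a point of $\xi_u^{ij}$. The ancestor $\varnothing$ is born at time $0$ and has type $i$ under $\P^i$. We write $\tau(u)$ and $S(u)$ for type and birth time, and $\Tree$ for the set of individuals ever born. Sums over $u$ run over $\Tree$. If $X$ is a functional of the process, then $X_u$ is the same functional of the subtree rooted at $u$, with time counted from $S(u)$.

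A \emph{characteristic} is a jointly measurable $\C^p$-valued process $(\chi(x))_{x\in\R}$ determined by the life career. We fix an $\R^p$-valued characteristic $\varphi$ that vanishes on $(-\infty,0)$ and study
\[
\cZ_t^\varphi=\sum_u\be_{\tau(u)}^\tr\varphi_u(t-S(u)).
\]
Put $\bmu=\E[\bxi]$, $\bV=\sum_{n\ge0}\bmu^{*n}$, $f=\E[\varphi]$ and $m=\bV*f$. Then $m=f+\bmu*m$ and $m_i(t)=\E^i[\cZ^\varphi_t]$ whenever the convolution converges absolutely.

\subsection{Assumptions}

We always assume that $\bmu$ is irreducible, meaning that the directed graph with edges $\{(i,j):\mu^{ij}\ne0\}$ is strongly connected. We also assume that it is non-lattice: there are no $d>0$ and $\gamma_1,\dots,\gamma_p$ such that each $\mu^{ij}$ is carried by $d\Z+\gamma_i-\gamma_j$. Our standing assumptions are the following.
\begin{enumerate}[label={\bf(B\arabic*)}]
\item\label{B1} For some $\alpha>0$, the matrix $\Lap\bmu(\alpha)$ is finite and has spectral radius $1$.
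\item\label{B2} $\E\big[\big(\int e^{-\alpha x/2}\,\xi^{ij}(\dd x)\big)^2\big]<\infty$ for all $i,j\in[p]$.
\item\label{B3} $\int_0^\infty e^{-\alpha x}\,\E[|\varphi(x)|^2]\,\dd x<\infty$.
\end{enumerate}
The next condition is hypothesis (1) of the introduction. It is optional, and is in force only where stated.
\begin{enumerate}[label={\bf(B\arabic*)},resume]
\item\label{B4} $\Lap\bmu(\vartheta)$ is finite for some $\vartheta\in(0,\alpha/2)$.
\end{enumerate}
Let $\bu^\tr$ and $\bv$ be the positive left and right Perron--Frobenius eigenvectors of $\Lap\bmu(\alpha)$, with $\bu^\tr\bv=\sum_j\bv_j=1$. Put $\beta=-\bu^\tr(\Lap\bmu)'(\alpha)\bv\in(0,\infty)$. Let $W$ be the limit of the martingale
\[
W^{(n)}=\sum_{|u|=n}e^{-\alpha S(u)}\bv_{\tau(u)}.
\]
It is also the limit of Nerman's martingale. We call $\cZ^\varphi$ \emph{non-degenerate} if, for some $i$, the set of $t$ for which $\cZ_t^\varphi$ is not $\P^i$-a.s.\ constant has positive measure.

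\subsection{Main results: preliminaries}

For a centered characteristic $\chi$ and a deterministic function $g:\R\to\C^p$, put
\[
M_t^\chi=\sum_u\be_{\tau(u)}^\tr\chi_u(t-S(u)),\qquad \chi[g]=(\bxi-\bmu)*g .
\]
The series $M_t^\chi$ is an $L^2$-sum of martingale differences, see Section \ref{sec:MRW}. For $\Re z>c$ let
\[
D(z)=\det(\Ip-\Lap\bmu(z)),\qquad G(z)=(\Ip-\Lap\bmu(z))^{-1}\Lap f(z).
\]
Zeros of $D$ are called \emph{roots}. They satisfy $\Re\lambda\le\alpha$. For a root with $\Re\lambda>c$ define
\[
h_\lambda(x)=\Res_{z=\lambda}e^{zx}G(z),\qquad H_\lambda(t)=\be_{\tau(\varnothing)}^\tr h_\lambda(t)+M_t^{\chi[h_\lambda]} .
\]
Since $G-\Lap\bmu\, G=\Lap f$ is holomorphic, $h_\lambda=\bmu*h_\lambda$. Hence the terms with $S(u)\le s$ telescope, and $H_\lambda(t)$ is the limit, as $s\to\infty$, of the sum of $\be_{\tau(u)}^\tr h_\lambda(t-S(u))$ over the coming generation at time $s$. So $H_\lambda$ is the contribution of $\lambda$ to the centering in \cite{KKM}. In the notation used there,
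\[
H_\lambda(t)=\sum_{k=0}^{k_\lambda-1}W(\lambda,k+1)\int\frac{(t-s)^k}{k!}e^{\lambda(t-s)}f(s)\,\dd s .
\]

To sum infinitely many such terms, let $0<\delta<\min(\alpha,1)/8$ and $0<\kappa\le1$. A \emph{$(\delta,\kappa)$-cut} is a choice of numbers
\[
y_n\in[n-\tfrac34,n-\tfrac14],\qquad c_n\in[c+\delta,c+2\delta],\qquad n\in\Z,
\]
with $y_{1-n}=-y_n$ and $c_{-n}=c_n$, such that $|D|\ge\kappa$ on all the segments $[c+\delta,\alpha+1]+\ii y_n$ and $c_n+\ii[y_n,y_{n+1}]$. The rectangles $R_n=[c_n,\alpha+1]+\ii[y_n,y_{n+1}]$ then contain every root with $\Re\lambda\ge c+2\delta$. The centering associated with the cut is
\begin{equation}\label{eq:H}
H(t)=m_{\tau(\varnothing)}(t)+\sum_{n\in\Z}\ \sum_{\text{roots }\lambda\in R_n}\big(H_\lambda(t)-\be_{\tau(\varnothing)}^\tr h_\lambda(t)\big).
\end{equation}
It is real-valued, because the cut is symmetric under conjugation.

\begin{prop}\label{prop:cut}
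Assume \ref{B1}--\ref{B3}. For every $\delta$ as above there is a $(\delta,\kappa)$-cut with $\log(1/\kappa)\le C\delta^{-1}\log(1/\delta)$. Under \ref{B4} there is one with $\log(1/\kappa)\le C\log(1/\delta)$. For every cut, the series over $n$ in \eqref{eq:H} converges unconditionally in $L^2(\P^i\otimes\dd t)$ on bounded time intervals.
\end{prop}

\subsection{Statement of the main results}

Let $T$ run through the large powers of $2$, and fix one of two regimes:
\begin{align*}
&\text{(I)}\quad \delta_T=T^{-1/3},\quad s_T=T^{3/4};\\
&\text{(II)}\quad \delta_T=T^{-1},\quad s_T=\log T,\quad\text{available if \ref{B4} holds.}
\end{align*}
For each $T$ take a $(\delta_T,\kappa_T)$-cut that satisfies the corresponding bound of Proposition \ref{prop:cut}. For $t\in[T,2T)$, define $H(t)$ by \eqref{eq:H} with this cut. Every root to the right of the critical line thus belongs to the centering for all large $t$.

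\begin{thm}\label{thm:main}
Assume \ref{B1}--\ref{B3}, and let $\cZ^\varphi$ be non-degenerate. There are a Borel set $\mathcal E\subset[0,\infty)$ and deterministic positive functions $b_1,\dots,b_p$ such that, for every $i\in[p]$, under $\P^i$,
\[
\frac{\cZ_t^\varphi-H(t)}{b_i(t)}\tos\sqrt W\,\cN\qquad\text{as }t\to\infty,\ t\notin\mathcal E .
\]
Moreover, with $T$ determined by $t\in[T,2T)$:
\begin{enumerate}[\normalfont(i)]
\item $|\log b_i(t)-\alpha t/2|\le Cs_T$ for all large $t\notin\mathcal E$;
\item $|\mathcal E\cap[t,t+s_T\log T]|=o(s_T\log T)$ as $t\to\infty$. In particular, $\mathcal E$ has density zero.
\end{enumerate}
\end{thm}

\begin{rem}
In regime (II), $b_i(t)$ lies between $t^{-C}e^{\alpha t/2}$ and $t^Ce^{\alpha t/2}$, and $\mathcal E$ has vanishing density already in windows of length $(\log t)^2$. We have no closed formula for $b_i$ in general. However, \eqref{eq:N} defines an explicit functional $N(t)$ of the birth times and types, and the proof shows that $N(t)/b_i(t)\to\sqrt W$ in probability off $\mathcal E$.
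\end{rem}

We turn to convergence along all times. Let $\cD$ be the vector space of characteristics $\chi$ with c\`adl\`ag paths such that $(|\chi(x)|^2)_{x\in K}$ is uniformly integrable for every compact $K$, and
\[
\sum_{n\in\Z}\ \sup_{x\in[n,n+1]}e^{-\alpha x}\E[|\chi(x)|^2]<\infty .
\]
\begin{enumerate}[label={\bf(B\arabic*)},start=5]
\item\label{B5} The function $f$ is c\`adl\`ag, $\varphi-f\in\cD$, and $m=h+g_\partial\1_{[0,\infty)}+r_0$ on $\R$ for $\R^p$-valued functions with the following properties: $h=\bmu*h$; $r_0\in\cD$; and $g_\partial$ is a finite sum of vector multiples of $x^ke^{\lambda x}$ with $\Re\lambda=c$ and $0\le k\le k^*-1$, where $k^*=\frac12$ if $g_\partial=0$. Furthermore,
\begin{equation}\label{eq:kstar}
\E\Big[\Big(\int(1+x)^{k^*-1/2}e^{-cx}\,\xi^{ij}(\dd x)\Big)^{2}\Big]<\infty,\qquad i,j\in[p].
\end{equation}
\end{enumerate}
Under \ref{B5}, expand $\chi[g_\partial](x)=\sum_{\lambda,k}x^ke^{\lambda x}Y_{\lambda,k}$ with centered random vectors $Y_{\lambda,k}$. Let $n$ be the largest $k$ for which some $Y_{\lambda,k}$ is not a.s.\ zero, and let $n=-1$ if there is none.

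\begin{thm}\label{thm:all}
Assume \ref{B1}, \ref{B2} and \ref{B5}, and put $H^h(t)=m_{\tau(\varnothing)}(t)+M_t^{\chi[h]}$. The following limits hold under every $\P^i$, as $t\to\infty$ through all real numbers.
\begin{enumerate}[\normalfont(i)]
\item If $n=-1$, then $e^{-ct}(\cZ_t^\varphi-H^h(t))\tos\sigma(W/\beta)^{1/2}\cN$, where
\[
\sigma^2=\int_\R e^{-\alpha x}\,\bu^\tr\Var[\varphi+\bxi*(m-h)](x)\,\dd x .
\]
\item If $n\ge0$, then, with $\rho^2=\sum_\lambda\bu^\tr\Var[Y_{\lambda,n}]$,
\[
t^{-n-1/2}e^{-ct}(\cZ_t^\varphi-H^h(t))\tos\rho\Big(\frac{W}{(2n+1)\beta}\Big)^{1/2}\cN .
\]
\end{enumerate}
\end{thm}

The hypotheses of \cite[Theorem 2.8]{KKM} imply \ref{B5}, with $h$ the finite sum of the $h_\lambda$. Then $H^h$ differs from the centering used there by $\be_{\tau(\varnothing)}^\tr r_0(t)=o(e^{ct})$. So Theorem \ref{thm:all} contains that theorem in the present setting. The next result verifies \ref{B5} without bounding the total number of roots or the variation of $f$.

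\begin{cor}\label{cor:all}
Assume \ref{B1}, \ref{B2} and \ref{B4}. Suppose that no $\mu^{ij}$ has a singular continuous part, and that some strip $|\Re z-c|\le\eta$, $\eta>0$, contains only finitely many roots. Let \eqref{eq:kstar} hold with $k^*$ the largest order of a pole of $(\Ip-\Lap\bmu)^{-1}$ on the critical line, or $\frac12$ if there is none. Let $\varphi-f\in\cD$, and let $f$ be c\`adl\`ag with $f(x)=O(e^{\vartheta x})$. Then \ref{B5} holds, and so does the conclusion of Theorem \ref{thm:all}. For a.e.\ $t$, the centering $H^h(t)$ is given by \eqref{eq:H} for a cut that includes all roots with $\Re\lambda>c$.
\end{cor}

For absolutely continuous $\bmu$, the condition on the strip holds automatically by the Riemann--Lebesgue lemma.

\begin{thm}\label{thm:counter}
There are a single-type non-lattice process in which every individual has at most two children, born by age $1$, and a deterministic continuous $\varphi\ge0$ supported in $[0,1]$, with the following properties. The only root with $\Re\lambda\ge0$ is $\alpha$, and there are no deterministic functions $a$ and $b>0$ for which
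\[
\frac{\cZ_t^\varphi-\beta^{-1}\Lap\varphi(\alpha)e^{\alpha t}W-a(t)}{b(t)}
\]
converges in distribution to $\sqrt W\cN$ as $t\to\infty$.
\end{thm}

Here $H_\alpha(t)=\beta^{-1}\Lap\varphi(\alpha)e^{\alpha t}W$, so the set $\mathcal E$ cannot be omitted from Theorem \ref{thm:main}. The example satisfies all of (A1)--(A7) in \cite{KKM}. It also shows that singular continuous parts have to be excluded in Corollary \ref{cor:all}. We do not know whether an exceptional set is needed when $f$ has bounded variation.

\subsection{Further organization of the paper}

Section \ref{sec:appl} contains examples, and Section \ref{sec:MRW} collects moment estimates. In Section \ref{sec:mean} we expand the mean and prove Proposition \ref{prop:cut} and Corollary \ref{cor:all}. The three theorems are proved in Section \ref{sec:proofs}.

\section{Applications}\label{sec:appl}

\subsection{Purely atomic reproduction}

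Let $\bmu$ be purely atomic. Then $D$ is an absolutely convergent Dirichlet series on $\Re z\ge c$. By Dirichlet's approximation theorem there are $y_k\to\infty$ with $D(\cdot+\ii y_k)\to D$ uniformly. Since $D(\alpha)=0$, Hurwitz's theorem yields infinitely many roots whose real parts tend to $\alpha$. Thus \cite[Theorem 2.8]{KKM} never applies, while Theorem \ref{thm:main} covers every non-degenerate process of this kind that satisfies \ref{B1}--\ref{B3}.

The exceptional set may be absent. Take $p=1$, a bounded number of children, and $\mu=9\delta_1+\delta_{\sqrt2}$. Then $2.2<\alpha<2.3$, and $|D(z)|\ge9e^{-\Re z}-2>0$ near the critical line. Corollary \ref{cor:all} gives convergence along all times on the scale $e^{\alpha t/2}$, for instance for the number of births.

\subsection{A Bellman--Harris process with two lifetimes}\label{sec:BH}

Let $\xi=2\delta_X$, where $X$ is uniform on $\{1,\sqrt2\}$. Then $D(z)=1-e^{-z}-e^{-\sqrt2z}$ and $\alpha\approx0.58$. For $\sigma\in(0,\alpha)$, the numbers $1$, $e^{-\sigma}$, $e^{-\sqrt2\sigma}$ are the sides of a triangle. By the theorems of Kronecker and Hurwitz, there are roots with real part arbitrarily close to $\sigma$ and arbitrarily large imaginary part. Hence the roots approach the critical line from both sides. Theorem \ref{thm:main} applies in regime (II), for example to the population size.

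This process also shows why the cut moves with $t$. A multiple root would have real part $\log\sqrt2/(\sqrt2-1)>\alpha$, so all roots are simple. For $\Re\lambda>c$, formula \eqref{eq:iso} below gives
\[
\Var[H_\lambda(t)]=\Big|\frac{e^{\lambda t}\Lap f(\lambda)}{D'(\lambda)}\Big|^2\,\frac{|e^{-\lambda}-e^{-\sqrt2\lambda}|^2}{1-\Lap\mu(2\Re\lambda)}\ \ge\ \frac{|\Lap f(\lambda)|^2}{C(\Re\lambda-c)},\qquad t\ge0 .
\]
Choose roots with $0<\Re\lambda_n-c<8^{-n}$ and $\Im\lambda_n\ge\Im\lambda_{n-1}+4^n$, where $\Im\lambda_0\ge0$. Put
\[
\varphi(x)=\1_{[0,1)}(x)\,e^{cx}\sum_{n\ge1}2^{-n}\cos(x\Im\lambda_n).
\]
Then $\Lap f(\lambda_n)=2^{-n}(\frac12+o(1))$, so $\Var[H_{\lambda_n}(t)]\to\infty$. The terms of the series over all roots with $\Re\lambda>c$ are therefore unbounded in $L^2$.

\section{The associated Markov random walk}\label{sec:MRW}

Let $(J_n,S_n)_{n\ge0}$ be the Markov random walk with
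\[
\P^i(J_n=j,\,S_n\in\dd s)=\frac{\bv_j}{\bv_i}\,(\bmu_\alpha^{*n})^{ij}(\dd s),
\]
see \cite[Section 3.1]{IM}. The chain $(J_n)$ has stationary law $\pi_j=\bu_j\bv_j$. We have $\E^\pi[S_n]=n\beta$ and $S_n\to\infty$ a.s. By the Markov renewal theorem \cite{Alsmeyer}, the entries of $\bV_\alpha([x,x+1])$ are bounded uniformly in $x$, and
\begin{equation}\label{eq:KRT}
\bV_\alpha*g(t)\to\beta^{-1}\bv\int\bu^\tr g(x)\,\dd x\qquad(t\to\infty)
\end{equation}
for directly Riemann integrable $g$.

For real $z>\alpha$, the spectral radius of $\Lap\bmu(z)$ is less than $1$. Hence, for some $\varrho<1$,
\begin{equation}\label{eq:geom}
\E^i\Big[\sum_{|u|=n}e^{-2\alpha S(u)}\Big]\le C\varrho^n .
\end{equation}
With \ref{B2}, this shows that $W^{(n)}\to W$ in $L^2$. Consequently $\E^i[W]=\bv_i$, and $W=\sum_{|u|=n}e^{-\alpha S(u)}W_u$ for each $n$.

Enumerate the potential individuals as $u_1,u_2,\dots$, with parents before their children. Let $\cG_l$ be generated by $\tau(\varnothing)$ and the careers of $u_1,\dots,u_l$. For centered $\chi$, the terms of $M_t^\chi$ in this order are $(\cG_l)$-martingale differences. Thus
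\begin{equation}\label{eq:iso}
\E^i[|M_t^\chi|^2]=\be_i^\tr\bV*\Var[\chi](t),
\end{equation}
and the series converges in $L^2$ when the right-hand side is finite. For characteristics and deterministic functions put
\[
\|\chi\|_x^2=\int_{-\infty}^xe^{-\alpha y}\E[|\chi(y)|^2]\,\dd y .
\]
By \eqref{eq:iso} and the bound on $\bV_\alpha$, and by Minkowski's inequality and \ref{B2}, respectively,
\begin{equation}\label{eq:norms}
\int_{x-1}^xe^{-\alpha t}\E^i[|M_t^\chi|^2]\,\dd t\le C\|\chi\|_x^2,\qquad \|\chi[g]\|_x+\|\bmu*g\|_x\le C\|g\|_x .
\end{equation}
In particular, changing $\chi$ or $g$ on a null set affects only a null set of times $t$.

Put $\chi^0=\varphi-f+\chi[m]=\varphi+\bxi*m-m$. This characteristic vanishes on $(-\infty,0)$, so $M^{\chi^0}_t$ is a finite sum. It telescopes to
\begin{equation}\label{eq:tele}
\cZ_t^\varphi-m_{\tau(\varnothing)}(t)=M_t^{\chi^0}.
\end{equation}
This holds for a.e.\ $t$ under \ref{B3}, and for every $t$ under \ref{B5}.

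For $g:\R\to\R^p$, let $Y^g(t)=\sum_ue^{-\alpha S(u)}g_{\tau(u)}(t-S(u))$.

\begin{lem}\label{lem:Y}
\begin{enumerate}[\normalfont(i)]
\item Let $g$ be bounded with compact support, and let $\Gamma=\bV_\alpha*g$. Then
\[
Y^g(t)=\sum_{|u|<n}e^{-\alpha S(u)}g_{\tau(u)}(t-S(u))+\sum_{|u|=n}e^{-\alpha S(u)}\Gamma_{\tau(u)}(t-S(u))+\Xi_n(t),
\]
where $\E^i[\Xi_n(t)^2]\le C\varrho^n\sup|\Gamma|^2$.
\item If $g$ is directly Riemann integrable, then $Y^g(t)\to\beta^{-1}W\int\bu^\tr g$ in $L^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Gamma=g+\bmu_\alpha*\Gamma$, telescoping gives
\[
\Xi_n(t)=\sum_{|u|\ge n}e^{-\alpha S(u)}\be_{\tau(u)}^\tr\big((\bxi_u-\bmu)_\alpha*\Gamma\big)(t-S(u)).
\]
The terms are orthogonal, so (i) follows from \ref{B2} and \eqref{eq:geom}. Part (ii) is the usual law of large numbers. For compactly supported $g$, let $t\to\infty$ in (i), using \eqref{eq:KRT}, and then let $n\to\infty$. The general case follows by truncation, since $\E^i[|Y^g(t)|]\le C\sum_k\sup_{[k,k+1]}|g|$.
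\end{proof}

\section{Mean expansion with infinitely many roots}\label{sec:mean}

\subsection{The Laplace transform}

We begin with a minimum modulus estimate of a standard kind, cf.\ \cite{Levin}. It is uniform in the height.

\begin{lem}\label{lem:min}
Let $\Lap\bmu(c_0)$ be finite, where $0<c_0\le c$. For $\eps\in(0,\frac12)$ and $n\in\Z$ there is a set $Z_n$ of at most $C/\eps$ roots with the following property. If $z$ lies in the box
\[
c_0+\eps\le\Re z\le\alpha+1,\qquad|\Im z-n|\le1,
\]
and at distance at least $\eta\in(0,\frac12)$ from $Z_n$, then $|D(z)|\ge\eta^{C/\eps}$.
\end{lem}

\begin{proof}
On $\Re z>c_0$ we have $|D|\le C_1$. On $\Re z=\alpha+1$, the Neumann series shows that $(\Ip-\Lap\bmu)^{-1}$ is bounded, so $|D|\ge d>0$ there.

Put $a=\alpha+1+\ii n$. The function $w(z)=(z-a)/(z+\bar a-2c_0)$ maps the half-plane $\Re z>c_0$ onto the unit disc. For $z$ in the box and $z'$ in the half-plane, direct computation gives
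\[
|w(z)|\le1-2\eps',\qquad |w(z)-w(z')|\ge C^{-1}\min(1,|z-z'|),\qquad\text{where }\eps'=\eps/C .
\]
Define $g$ by $g(w(z))=D(z)/C_1$. Let $w_1,\dots,w_N$ be its zeros in $|w|<R:=1-\eps'$, and let $Z_n$ be the set of corresponding roots. Jensen's inequality gives $d/C_1\le|g(0)|\le R^N$, so $N\le C/\eps$.

Divide $g$ by the Blaschke factors $R(w-w_j)/(R^2-\bar w_jw)$. In $|w|<R$, the quotient has no zeros and has modulus at most $1$. At $0$ its modulus is at least $d/C_1$. By Harnack's inequality, its modulus is at least $e^{-C/\eps}$ on $|w|\le R-\eps'$. Each Blaschke factor has modulus at least $|w-w_j|/2$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:band}
Let $0<\eta<1$.
\begin{enumerate}[\normalfont(i)]
\item For $g\in L^2(0,\infty)$,
\[
\sum_{n\in\Z}\sup\big\{|\Lap g(z)|^2:\eta\le\Re z\le\alpha+2,\ |\Im z-n|\le1\big\}\le C\eta^{-2}\|g\|_{L^2}^2 .
\]
\item Let $c\le a\le a'\le\alpha+1$. Let $\gamma_n$ be curves of length at most $C$ in $\{a\le\Re z\le a',\ |\Im z-n|\le1\}$, and suppose that $|G|\le A_n$ on $\gamma_n$. For finite $J\subset\Z$, the function $g_J(x)=\sum_{n\in J}\int_{\gamma_n}e^{zx}G(z)\,\dd z$ satisfies
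\[
\int_0^\infty e^{-2(a'+\eta)x}|g_J(x)|^2\,\dd x+\int_{-\infty}^0e^{-2(a-\eta)x}|g_J(x)|^2\,\dd x\le C\eta^{-2}\sum_{n\in J}A_n^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The value $|\Lap g(z)|^2$ is at most the average of $|\Lap g|^2$ over the disc of radius $\eta/2$ about $z$. Discs belonging to different $n$ have bounded overlap. Now apply Plancherel's theorem on each vertical line.

(ii) For $\psi\in L^2(0,\infty)$ we have
\[
\int_0^\infty\psi(x)e^{-(a'+\eta)x}g_J(x)\,\dd x=\sum_{n\in J}\int_{\gamma_n}\Lap\psi(a'+\eta-z)G(z)\,\dd z .
\]
Apply the Cauchy--Schwarz inequality and (i), and take the supremum over $\|\psi\|_{L^2}\le1$. The negative half-line is treated in the same way, with $\Lap\psi(z-a+\eta)$.
\end{proof}

\subsection{The mean expansion}

\begin{prop}\label{prop:mean}
Assume \ref{B1}--\ref{B3} and fix a $(\delta,\kappa)$-cut. The series $h=\sum_n\sum_{\lambda\in R_n}h_\lambda$ converges unconditionally in every seminorm $\|\cdot\|_x$, and $h=\bmu*h$ a.e. With $K=\kappa^{-2}\delta^{-4}$, the remainder $r=m-h$ satisfies
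\begin{equation}\label{eq:r}
\|r\|_x^2\le CKe^{\delta x}\quad(x\le0),\qquad\|r\|_x^2\le CKe^{6\delta x}\quad(x\ge0).
\end{equation}
\end{prop}

\begin{proof}
Let $a_n$ be the supremum of $|\Lap f|$ over $\{c+\delta\le\Re z\le\alpha+1,\ |\Im z-n|\le1\}$. Lemma \ref{lem:band}(i), applied to $e^{-cx}f(x)$, gives $\sum a_n^2\le C\delta^{-2}$.

Let $\gamma_n$ be the polygonal path from $c_n+\ii y_n$ through $c_n+\ii y_{n+1}$ to $c_{n+1}+\ii y_{n+1}$. By Cramer's rule, $|G|\le Ca_n/\kappa$ on $\gamma_n$ and on $\partial R_n$. By Lemma \ref{lem:band}(ii) with $\eta=\delta/2$, both series
\[
h=\sum_n\frac1{2\pi\ii}\oint_{\partial R_n}e^{zx}G(z)\,\dd z,\qquad\tilde r=\sum_n\frac1{2\pi\ii}\int_{\gamma_n}e^{zx}G(z)\,\dd z
\]
converge unconditionally in each $\|\cdot\|_x$. The same lemma gives
\[
\int_0^\infty e^{-2(c+3\delta)x}|\tilde r|^2\,\dd x+\int_{-\infty}^0e^{-2(c+\delta/2)x}|\tilde r|^2\,\dd x\le CK,
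\]
which implies \eqref{eq:r} for $\tilde r$.

Add the terms with $|n|\le N$ of the two series. The result is $(2\pi\ii)^{-1}\int e^{zx}G(z)\,\dd z$ over $\alpha+1+\ii[y_{-N},y_{N+1}]$, plus two horizontal integrals. The latter tend to $0$ locally uniformly in $x$, since $a_n\to0$. On the line $\Re z=\alpha+1$, the function $G$ is the Laplace transform of $m$, and $e^{-(\alpha+1)x}m(x)$ is square integrable. So Plancherel's theorem gives $h+\tilde r=m$ a.e. Finally, $h=\bmu*h$ follows from $h_\lambda=\bmu*h_\lambda$ and \eqref{eq:norms}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Apply Lemma \ref{lem:min} with $c_0=c$ and $\eps=\delta$. Under \ref{B4}, take $c_0=\vartheta$ and $\eps=\min(c-\vartheta,\frac14)$ instead. Let $N\le C/\eps$ bound the sizes of the sets $Z_n$, and put $\eta=\delta/(8N+8)$. The $\eta$-neighborhood of $N$ real numbers has measure less than $\delta/4$. We can therefore choose $y_n$ ($n\ge1$) and $c_n$ ($n\ge0$) in their prescribed intervals, at distance at least $\eta$ from $\Im Z_n$ and $\Re Z_n$, respectively. The remaining values are fixed by symmetry. This gives a cut with $\kappa=\eta^{C/\eps}$, as required. The convergence of \eqref{eq:H} follows from Proposition \ref{prop:mean} and \eqref{eq:norms}.
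\end{proof}

Let $\sD$ be the determinant of $\delta_0\Ip-\bmu$, computed with convolution as the product. It is a signed measure on $[0,\infty)$ with $\Lap\sD=D$.

\begin{proof}[Proof of Corollary \ref{cor:all}]
We use the theorem of Wiener and Pitt \cite{WP}: a finite complex measure on $\R$ without singular continuous part, whose Fourier transform is bounded away from zero, has a convolution inverse among the finite measures.

Decrease $\eta$ so that $\vartheta<c-2\eta$, so that $\eta<\min(\alpha,1)/8$, and so that all roots with $|\Re\lambda-c|\le2\eta$ lie on the critical line. By Lemma \ref{lem:min}, $|D|$ is bounded below on the lines $\Re z=c\pm\eta$, and between them for large $|\Im z|$. The measure $\sD$ has no singular continuous part. Hence there are matrices of measures $\mathbf K_\pm$ on $\R$, with $\int e^{-(c\pm\eta)x}|\mathbf K_\pm|(\dd x)<\infty$, whose Laplace transforms equal $(\Ip-\Lap\bmu)^{-1}$ on these lines.

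The functions $r_\pm=\mathbf K_\pm*f$ are c\`adl\`ag and satisfy
\[
|r_\pm(x)|\le Ce^{(c\pm\eta)x},\qquad r_\pm=f+\bmu*r_\pm .
\]
They are the inverse Laplace transforms of $G$ along the two lines, in the $L^2$ sense. By the residue theorem, $r_+-r_-$ equals a.e.\ the sum $g_\partial$ of the residues of $e^{zx}G(z)$ on the critical line. By right-continuity it does so everywhere. Thus \ref{B5} holds with
\[
h=m-r_+,\qquad r_0=r_+\1_{(-\infty,0)}+r_-\1_{[0,\infty)},
\]
because $|r_0(x)|\le Ce^{cx-\eta|x|}$. Finally, $c_n\equiv c+\eta$ defines a cut, with $y_n$ chosen as above. For this cut, the function $\tilde r$ in the proof of Proposition \ref{prop:mean} equals $r_+$ a.e.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Centered characteristics}

For a real centered characteristic $\chi$ and $0<b\le\infty$, put
\[
A(t,b)=\sum_ua_{\tau(u)}(t-S(u),b),\qquad a_j(x,b)=\E\big[\min(\chi_j(x)^2,\,b|\chi_j(x)|)\big].
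\]
Then $\E^i[A(t,\infty)]=\E^i[(M_t^\chi)^2]$.

\begin{lem}\label{lem:CLT}
Consider a sequence of triples $(\chi,t,b)$ with $\E^i[A(t,\infty)]<\infty$ and $0<b<\infty$. Let $\zeta\ge0$ be a finite functional of the branching process. Suppose that, for every $y\in\{1,\frac12,\frac14,\dots\}$,
\begin{equation}\label{eq:crit}
b^{-2}A(t,yb)\to\zeta\quad\text{in $\P^i$-probability on }\{\zeta=0\}\cup\{\zeta>y^2\}.
\end{equation}
Then $M_t^\chi/b\tos\sqrt\zeta\,\cN$ under $\P^i$.
\end{lem}

\begin{proof}
Let $X_l$ be the term of $M_t^\chi/b$ that belongs to $u_l$, and write $\E_l$ for conditional expectation given $\cG_{l-1}$. Put
\begin{align*}
a(y)&=\sum_l\E_l[\min(X_l^2,y|X_l|)]=b^{-2}A(t,yb),\\
L(y)&=\sum_l\E_l\big[|X_l|\1_{\{|X_l|>y\}}\big].
\end{align*}
We have $L(y)\le\frac2y(a(y)-a(y/2))$, so $L(y)\to0$ in probability on the event in \eqref{eq:crit}. These events exhaust the space as $y\downarrow0$, and $L$ is nonincreasing. Hence $L(y)\to0$ in probability for every $y>0$. Since $0\le a(1)-a(y)\le L(y)$ for $y\le1$, it also follows that $a(1)\to\zeta$ in probability on the whole space.

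Let $X_l'=X_l\1_{\{|X_l|\le1\}}-\E_l[X_l\1_{\{|X_l|\le1\}}]$. As $X_l$ is conditionally centered, the subtracted terms have absolute sum at most $L(1)$. Therefore
\[
\sum_l\E_l[X_l'^2]=a(1)-L(1)+O(L(1)^2)\to\zeta .
\]
On $\{L(1)<y\}$ we have $\sum_l\E_l[X_l'^2\1_{\{|X_l'|>2y\}}]\le4L(y)/y$, so the conditional Lindeberg condition holds. Cut each row after so many terms that the remainder tends to $0$ in $L^2$. The filtration is the same for all rows. So the martingale central limit theorem \cite[Corollary 3.1]{HH} gives $\sum_lX_l'\tos\sqrt\zeta\,\cN$.

Finally, the conditional probabilities of the events $\{|X_l|>1\}$ sum to at most $L(1)$. By Lenglart's inequality, none of them occurs, with probability tending to $1$. In that case $|\sum_l(X_l-X_l')|\le L(1)$.
\end{proof}

Suppose that $A(t,\infty)<\infty$. In the variable $b$, the function $A(t,b)$ is continuous and nondecreasing, and $A(t,b)/b$ is nonincreasing. Unless it vanishes identically, there is thus a unique $N(t)>0$ with
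\begin{equation}\label{eq:N}
A(t,N(t))=N(t)^2 .
\end{equation}
If it vanishes identically, put $N(t)=0$. By the two monotonicity properties,
\begin{equation}\label{eq:AN}
\begin{aligned}
A(t,b)&\le N(t)^2&&\text{for }b\le N(t),\\
N(t)^2\le A(t,b)&\le bN(t)&&\text{for }b\ge N(t).
\end{aligned}
\end{equation}
In particular, $N(t)^2\le A(t,\infty)$.

The square of $N$ is superadditive. Indeed, split the sum $A(t,\cdot)$ into disjoint subsums $A_k$, with corresponding solutions $N_k$ of \eqref{eq:N}. Then $N\ge N_k$, so $N^2\ge\sum_kA_k(N)\ge\sum_kN_k^2$. We apply this to the subtrees of the first generation, and to single individuals. For a single term, the inequality $\min(x^2,b|x|)\ge b|x|-b^2/4$ shows that the solution is at least $\frac45\E|\chi_j(x)|$. This yields
\begin{equation}\label{eq:super}
N(t)^2\ge\sum_{|u|=1}N_u(t-S(u))^2,\qquad N(t)^2\ge\frac12\sum_u(\E|\chi_j(x)|)^2\Big|_{j=\tau(u),\,x=t-S(u)} .
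\end{equation}

\subsection{Superadditive functionals}

From now until the end of Section \ref{sec:mainproof}, $I_T\subset[T,2T]$ are arbitrary intervals with $|I_T|/s_T\to\infty$. The random time $\theta=\theta_T$ is uniform on $I_T$ and independent of the branching process. Limits are taken as $T\to\infty$, and probabilities refer to the product space. We shall use repeatedly that, for $x\ge0$,
\begin{equation}\label{eq:shift}
\text{the laws of $\theta$ and $\theta-x$ differ by at most $x/|I_T|$ in total variation.}
\end{equation}

\begin{prop}\label{prop:LLN}
For each $T$, let $Q(t)$, $t\in\R$, be a nonnegative, jointly measurable functional of the branching process. Suppose that, for a.e.\ $t$, almost surely under every $\P^i$,
\[
Q(t)\ge\sum_{|u|=1}Q_u(t-S(u)),\qquad Q(t)\ge e^{\alpha t-C_1s_T}W .
\]
Suppose also that $\int_{x-1}^xe^{-\alpha t}\E^i[Q(t)]\,\dd t\le e^{Cs_T}$ for all $i$ and all $x\le2T$. Then there are measurable functions $B_i=B_{i,T}:\R\to(0,\infty)$, not depending on the intervals $I_T$, such that, for every $i$ and every potential individual $u$,
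\[
\frac{Q_u(\theta-S(u))}{B_i(\theta)}\to e^{-\alpha S(u)}W_u\qquad\text{in $\P^i$-probability on }\{u\in\Tree\}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: $Q$ splits among the subtrees in the same proportions as $W$.} Define
\[
\ell_i(t)=\frac1{\bv_i}\E^i\Big[W\log\frac{Q(t)}{e^{\alpha t-C_1s_T}W}\Big]\ge0,
\]
where the integrand is $0$ on $\{W=0\}$. Jensen's inequality for the probability measure $\bv_i^{-1}W\,\dd\P^i\otimes\dd t$ gives
\begin{equation}\label{eq:ell}
\int_{x-1}^x\ell_i(t)\,\dd t\le Cs_T,\qquad x\le2T .
\end{equation}
Fix $n$. On $\{W>0\}$, for $|u|=n$, put
\[
w_u=\frac{e^{-\alpha S(u)}W_u}W,\qquad q_u(t)=\frac{Q_u(t-S(u))}{Q(t)} .
\]
Then $\sum w_u=1$ and $\sum q_u(t)\le1$. By the branching property, for a.e.\ $t$,
\begin{align*}
\bv_i\big(\ell_i(t)-\E^i[\ell_{J_n}(t-S_n)]\big)&=\E^i\Big[W\sum_{|u|=n}w_u\log\frac{w_u}{q_u(t)}\Big]\\
&\ge\E^i\Big[W\sum_{|u|=n}\big(\sqrt{w_u}-\sqrt{q_u(t)}\big)^2\Big].
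\end{align*}
The last step uses $w\log(w/q)\ge2w-2\sqrt{wq}$.

Multiply by $\bu_i$, sum over $i$, and integrate over $I_T=[t_0,t_1]$. Since $J_n$ has law $\pi$ under $\P^\pi$, the left-hand side becomes
\begin{align*}
\E^\pi\Big[\int_{t_0}^{t_1}\ell_{J_n}(t)\,\dd t-\int_{t_0-S_n}^{t_1-S_n}\ell_{J_n}(t)\,\dd t\Big]&\le\E^\pi\Big[\int_{t_1-S_n}^{t_1}\ell_{J_n}(t)\,\dd t\Big]\\
&\le C(n\beta+1)s_T,
\end{align*}
by \eqref{eq:ell}. This is $o(|I_T|)$. Hence, for every $i$ and $u$,
\begin{equation}\label{eq:qw}
q_u(\theta)\to w_u\qquad\text{in $\P^i$-probability on }\{W>0,\ u\in\Tree\}.
\end{equation}

\emph{Step 2: $Q/W$ is asymptotically deterministic.} Fix a type $j$. The mean offspring matrix $\Lap\bmu(0)$ is irreducible, and it has an infinite entry or spectral radius larger than $1$. So some power of it has $(j,j)$-entry larger than $1$. There are therefore two distinct labels $u,u'$ of the same generation $n$ such that the event
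\[
F=\{u,u'\in\Tree,\ \tau(u)=\tau(u')=j,\ W_{u'}>0\}
\]
has positive $\P^j$-probability. On $F$ put
\[
B'=e^{-\alpha(S(u)-S(u'))}\,\frac{Q_{u'}(\theta-S(u'))}{W_{u'}}\in(0,\infty).
\]
By \eqref{eq:qw}, $q_u(\theta)/q_{u'}(\theta)\to w_u/w_{u'}$ in probability on $F$. Equivalently, $Q_u(\theta-S(u))/B'\to W_u$.

Define
\[
\Delta_j(t)=\inf_{B>0}\E^j\big[|Q(t)/B-W|\wedge1\big].
\]
Condition on $\theta$ and on all careers outside the subtree of $u$. This fixes $F$, $S(u)$ and $B'$, and on $F$ the subtree is a fresh process with an ancestor of type $j$. Thus
\[
\E^j[\1_F\,\Delta_j(\theta-S(u))]\le\E^j\big[\1_F\,(|Q_u(\theta-S(u))/B'-W_u|\wedge1)\big]\to0 .
\]
The pair $(F,S(u))$ does not depend on $T$ and is independent of $\theta$. So \eqref{eq:shift} gives $\E[\Delta_j(\theta)]\to0$.

Let $B_j(t)$ be the first rational, in a fixed enumeration, that attains the infimum $\Delta_j(t)$ up to $1/T$. Then $Q(\theta)/B_j(\theta)\to W$ in $\P^j$-probability. This is the claim for $u=\varnothing$. For general $u$, combine it with \eqref{eq:qw} on $\{W>0\}$. On $\{W=0\}$, use $Q_u(\theta-S(u))\le Q(\theta)$ and $W_u=0$.
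\end{proof}

\subsection{A lower bound for the fluctuations}

Let $h_T$, $r_T$ and $K_T$ be given by Proposition \ref{prop:mean} for the cut chosen at scale $T$. Put
\[
\chi^T=\chi^0-\chi[h_T]=\varphi-f+\chi[r_T].
\]
By \eqref{eq:H} and \eqref{eq:tele},
\begin{equation}\label{eq:rep}
\cZ_t^\varphi-H(t)=M_t^{\chi^T}\qquad\text{for a.e.\ }t\in[T,2T).
\end{equation}
We have $\log K_T=O(T^{1/3}\log T)$ in regime (I), and $\log K_T=O(\log T)$ in regime (II). So \eqref{eq:norms} and \eqref{eq:r} give, in both regimes,
\begin{equation}\label{eq:chiT}
\|\chi^T\|_{2T}^2\le e^{Cs_T},\qquad\|\chi^T\|_x^2\le CK_Te^{\delta_Tx}\quad(x\le0).
\end{equation}
Until the end of Section \ref{sec:mainproof}, $A$ and $N$ refer to $\chi^T$.

\begin{prop}\label{prop:low}
If $\cZ^\varphi$ is non-degenerate, there is a constant $C_0$, not depending on the intervals $I_T$, such that under every $\P^i$
\[
N(\theta)^2\ge e^{\alpha\theta-C_0s_T}(W-o_\P(1)).
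\]
\end{prop}

\begin{proof}
\emph{Step 1: a part of $\chi^T$ that does not depend on $T$.} Convolving $(\delta_0\Ip-\bmu)*h_T=0$ with the adjugate matrix gives $\sD*h_T=0$. As $\sD$ is scalar, it follows that
\[
\sD*\chi^T=\sD*\chi^0=:\chi' .
\]
By non-degeneracy and \eqref{eq:tele}, $\chi^0$ is not a.e.\ zero. The function $e^{-(\alpha+1)x}\chi^0(x)$ lies in $L^2(\P\otimes\dd x)$, and $D$ has no zeros on $\Re z=\alpha+1$. By Plancherel's theorem, $\chi'$ is not a.e.\ zero either. So there are a type $k$, constants $a,L>0$ and a set $U\subset[0,L]$ of positive measure on which $e^{-cx}\E|\chi'_k(x)|\ge a$.

Put $w(x)=e^{-cx}\E|\chi^T_k(x)|$ and $\nu(\dd s)=e^{-cs}|\sD|(\dd s)$. The measure $\nu$ is finite, and $\nu*w\ge a$ a.e.\ on $U$.

\emph{Step 2: truncation.} Let $l=C_2s_T$, $K'=e^{C_2s_T}$ and $g=\min(w,1)\1_{[-l,L]}$. On $[-l,L]$ we have $w\le K'g+w^2/K'$. Hence $a\le K'\,\nu|_{[0,l]}*g+\mathrm{err}$ a.e.\ on $U$, where $\mathrm{err}\ge0$ and
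\[
\int_U\mathrm{err}(x)\,\dd x\le C\|\chi^T\|_L^2/K'+\sqrt L\,\nu((l,\infty))\,\|\chi^T\|_{L-l} .
\]
For large $C_2$, both terms tend to $0$ by \eqref{eq:chiT}. For the second term, in regime (I) we use $\delta_Ts_T=T^{5/12}\gg\log K_T$. In regime (II) we use $\nu((l,\infty))\le Ce^{-(c-\vartheta)l}$.

So $\mathrm{err}\le a/2$ on sets $U_T\subset U$ with $|U\setminus U_T|\to0$. Since $\nu\le e^{cl}|\sD|_\alpha$ on $[0,l]$, we obtain
\begin{equation}\label{eq:Dg}
|\sD|_\alpha*g\ge e^{-Cs_T}\1_{U_T}.
\end{equation}

\emph{Step 3: a bound in the mean.} Call the convolution of the entries of $\bmu$ along a walk in $[p]$ the \emph{weight} of that walk. Expanding the determinant shows that $|\sD|\le\sum_{\mathcal C}\mu_{\mathcal C}$. Here $\mathcal C$ runs over the collections of disjoint cycles, including the empty one, and $\mu_{\mathcal C}$ is the convolution of their weights.

Fix $j\in[p]$, and let $\omega\ne0$ be the weight of a closed walk from $j$ that visits every type. Inserting the cycles of $\mathcal C$ into this walk produces another closed walk from $j$. Hence $\omega*\mu_{\mathcal C}*V^{jk}\le V^{jk}$, where $V^{jk}$ is the $(j,k)$-entry of $\bV$. With \eqref{eq:Dg}, this gives
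\[
V_\alpha^{jk}*g\ge e^{-Cs_T}\,\omega_\alpha*V_\alpha^{jk}*\1_{U_T}.
\]
For integrable $\psi$ we have $\E|\omega_\alpha*V_\alpha^{jk}*\psi(\theta)|\le C\|\psi\|_{L^1}$. Approximate $\1_U$ in $L^1$ by continuous functions with compact support, and apply \eqref{eq:KRT}. This shows that $\omega_\alpha*V_\alpha^{jk}*\1_{U_T}(\theta)$ tends in probability to a positive constant.

Let $\Gamma=\bV_\alpha*(g^2\be_k)$. The support of $g$ has length $O(s_T)$. So $\sup|\Gamma|\le Cs_T$, and $(V_\alpha^{jk}*g)^2\le Cs_T\Gamma_j$ by the Cauchy--Schwarz inequality. We conclude that, for some $C_3$ and every $j$,
\begin{equation}\label{eq:Gam}
\P\big(\Gamma_j(\theta)<e^{-C_3s_T}\big)\to0 .
\end{equation}

\emph{Step 4: a bound in probability.} By \eqref{eq:super}, $N(\theta)^2\ge\frac12e^{\alpha\theta}Y^{g^2\be_k}(\theta)$. Apply Lemma \ref{lem:Y}(i) with $n=\lceil C_4s_T\rceil$, where $C_4$ is so large that $e^{C_3s_T}\Xi_n(\theta)\to0$ in $L^2$. Since $\bv_j\le1$,
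\[
e^{C_3s_T}Y^{g^2\be_k}(\theta)\ge W^{(n)}-\sum_{|u|=n}e^{-\alpha S(u)}\bv_{\tau(u)}\1_{\{\Gamma_{\tau(u)}(\theta-S(u))<e^{-C_3s_T}\}}-o_\P(1).
\]
The sum has mean $\bv_i\,\P^i(\Gamma_{J_n}(\theta-S_n)<e^{-C_3s_T})$. This tends to $0$ by \eqref{eq:Gam} and \eqref{eq:shift}, because $\E^i[S_n]=O(s_T)=o(|I_T|)$. As $W^{(n)}\to W$, the claim follows with $C_0=C_3+1$.
\end{proof}

\subsection{General characteristic: proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Put
\[
Q(t)=N(t)^2+e^{\alpha t-(C_0+1)s_T}W .
\]
This functional is superadditive by \eqref{eq:super}. It satisfies the moment bound of Proposition \ref{prop:LLN} by $N(t)^2\le A(t,\infty)$, \eqref{eq:norms} and \eqref{eq:chiT}. Let $B_i$ be the functions provided by that proposition. Define $b_i(t)=B_{i,T}(t)^{1/2}$ for $t\in[T,2T)$. We work under $\P^i$ and write $b=b_i(\theta)$.

By Proposition \ref{prop:low},
\[
W+o_\P(1)=Q(\theta)/b^2\ge b^{-2}e^{\alpha\theta-C_0s_T}(W-o_\P(1)).
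\]
The event $\{W>0\}$ has positive probability and is independent of $\theta$. It follows that $b^2\ge\frac12e^{\alpha\theta-C_0s_T}$ with probability tending to $1$. In the same way, Markov's inequality for $e^{-\alpha\theta}Q(\theta)$ gives an upper bound for $b^2$. Thus, for a constant $C_5$,
\begin{equation}\label{eq:b}
\P\big(|\log b-c\theta|\le C_5s_T\big)\to1 .
\end{equation}
The lower bound on $b$ also shows that the second summand of $Q$ is negligible. Hence, in probability on $\{u\in\Tree\}$,
\begin{equation}\label{eq:Nconv}
N_u(\theta-S(u))^2/b^2\to X_u:=e^{-\alpha S(u)}W_u .
\end{equation}

We now verify \eqref{eq:crit} at the random time $\theta$, with $\zeta=W$. Fix $y>0$. On $\{W>y^2\}$, we have $yb\le N(\theta)$ outside an event of vanishing probability. There \eqref{eq:AN} gives $b^{-2}A(\theta,yb)\le W+o_\P(1)$. On $\{W=0\}$, \eqref{eq:AN} gives $b^{-2}A(\theta,yb)\le yN(\theta)/b\to0$ in the same sense.

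For the lower bound, let $J$ be a finite set of labels of generation $n$. Apply \eqref{eq:AN} in each of the corresponding subtrees, and then use \eqref{eq:Nconv}:
\begin{align*}
b^{-2}A(\theta,yb)&\ge\sum_{u\in J\cap\Tree}b^{-2}N_u(\theta-S(u))^2\,\1_{\{N_u(\theta-S(u))\le yb\}}\\
&\ge\sum_{u\in J\cap\Tree}X_u\1_{\{X_u<y^2\}}-o_\P(1).
\end{align*}
Recall that $\sum_{|u|=n}X_u=W$. With $\psi_j(x)=\bv_j^{-1}\E^j[W\1_{\{W\ge x\}}]$, we have
\[
\E^i\Big[\sum_{|u|=n}X_u\1_{\{X_u\ge y^2\}}\Big]=\bv_i\,\E^i\big[\psi_{J_n}(y^2e^{\alpha S_n})\big]\to0\qquad(n\to\infty).
\]
Taking first $n$ and then $J$ large, we obtain $b^{-2}A(\theta,yb)\ge W-o_\P(1)$. This proves \eqref{eq:crit} at time $\theta$.

It remains to pass to deterministic times. For $t\in[T,2T)$, let $d(t)$ be the sum over $i\in[p]$ of
\begin{multline*}
\sum_{k\ge0}2^{-k}\,\E^i\Big[\Big(\Big|\frac{A(t,2^{-k}b_i(t))}{b_i(t)^2}-W\Big|\wedge1\Big)\1_{\{W\notin(0,4^{-k}]\}}\Big]\\
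+\E^i\Big[\Big|\frac{N(t)}{b_i(t)}-\sqrt W\Big|\wedge1\Big]+\1_{\{|\log b_i(t)-ct|>C_5s_T\}} .
\end{multline*}
Put $d(t)=1$ on the null set where \eqref{eq:rep} fails or some $\E^i[A(t,\infty)]$ is infinite. By \eqref{eq:b}, \eqref{eq:Nconv} and what we have just proved, $\E[d(\theta)]\to0$.

The intervals $I_T$ were arbitrary. Therefore the supremum $\eta_T$ of the averages of $d$ over all subintervals of $[T,2T]$ of length $s_T\log T$ tends to $0$. Let
\[
\mathcal E=\bigcup_T\big\{t\in[T,2T):d(t)>\sqrt{\eta_T}\big\}.
\]
By Markov's inequality, $\mathcal E$ occupies at most a fraction $\sqrt{\eta_T}$ of each such subinterval. This gives (ii). Along any sequence $t\to\infty$ outside $\mathcal E$, we have $d(t)\to0$. This gives (i), and it gives \eqref{eq:crit} along the sequence. Lemma \ref{lem:CLT} and \eqref{eq:rep} complete the proof. \qed

\subsection{Convergence along all times: proof of Theorem \ref{thm:all}}

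By \eqref{eq:tele}, $\cZ_t^\varphi-H^h(t)=M_t^\chi$ with $\chi=\varphi-f+\chi[m-h]$. We decompose
\[
\chi=(\varphi-f)+\chi[r_0]-\chi^{\rm tail}+\1_{[0,\infty)}\,\chi[g_\partial],
\]
where
\[
\chi^{\rm tail}(x)=\1_{[0,\infty)}(x)\int_{(x,\infty)}(\bxi-\bmu)(\dd s)\,g_\partial(x-s).
\]
The first three terms belong to $\cD$. For the first, this is assumed. The second and third have c\`adl\`ag paths by dominated convergence. By Minkowski's inequality,
\[
\sum_l\sup_{x\in[l,l+1]}e^{-\alpha x}|\bxi*r_0(x)|^2\le C\Big(\sum_{i,j}\int e^{-cs}\,\xi^{ij}(\dd s)\Big)^2,
\]
which is integrable by \ref{B2}. This deals with the second term.

For the third, $e^{-cx}|\chi^{\rm tail}(x)|\le C(\psi(x)+\E[\psi(x)])$, where
\[
\psi(x)=\sum_{i,j}\int_{(x,\infty)}(1+s)^{k^*-1}e^{-cs}\,\xi^{ij}(\dd s)
\]
is nonincreasing. Since $1+\min(s,s')\le\sqrt{(1+s)(1+s')}$,
\[
\sum_{l\ge0}\psi(l)^2\le\Big(\sum_{i,j}\int(1+s)^{k^*-1/2}e^{-cs}\,\xi^{ij}(\dd s)\Big)^2,
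\]
and this is integrable by \eqref{eq:kstar}.

(i) If $n=-1$, then $\chi\in\cD$. For $0<b\le\infty$, the functions $e^{-\alpha x}a_j(x,b)$ are then c\`adl\`ag, and their suprema over unit intervals are summable. So they are directly Riemann integrable. By Lemma \ref{lem:Y}(ii),
\[
e^{-\alpha t}A(t,b)\to\frac W\beta\sum_j\bu_j\int e^{-\alpha x}a_j(x,b)\,\dd x\qquad\text{in }L^1 .
\]
As $b\uparrow\infty$, the limit increases to $\sigma^2W/\beta$, which is its value for $b=\infty$. By monotonicity in $b$, we get $e^{-\alpha t}A(t,ye^{ct})\to\sigma^2W/\beta$ for every $y>0$. Lemma \ref{lem:CLT} applies.

(ii) Let $n\ge0$ and $b=t^{n+1/2}e^{ct}$. By \eqref{eq:iso}, the part of $\chi$ in $\cD$ and the terms with $k<n$ contribute $o(b)$ in $L^2$. We may therefore replace $\chi$ by
\[
\1_{[0,\infty)}(x)\,x^ne^{cx}Y(x),\qquad Y(x)=\sum_\lambda e^{\ii x\Im\lambda}Y_{\lambda,n}.
\]
Here $|Y(x)|\le Y^*$ for some $Y^*\in L^2$. The function $P(x)=\Var[Y(x)]$ is a trigonometric polynomial, and $\bu^\tr P$ has mean value $\rho^2$. We have
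\[
b^{-2}A(t,\infty)=\frac1t\sum_{0\le l\le t}Y^{g_l}(t-l),\qquad g_l(x)=\Big(\frac{l+x}t\Big)^{2n}P(l+x)\1_{[0,1)}(x).
\]
For $t\ge1$, the functions $g_l$ are uniformly bounded and equicontinuous on $[0,1)$. By a finite net argument, Lemma \ref{lem:Y}(ii) holds uniformly over this family. Hence, in $L^1$,
\[
b^{-2}A(t,\infty)=\frac W\beta\,t^{-2n-1}\int_0^tx^{2n}\bu^\tr P(x)\,\dd x+o(1)\to\frac{\rho^2W}{(2n+1)\beta}.
\]
Finally, for every $y>0$,
\[
b^{-2}\,\E^i[A(t,\infty)-A(t,yb)]\le C\,\E\big[(Y^*)^2\1_{\{Y^*>y\sqrt t\}}\big]\to0 .
\]
Lemma \ref{lem:CLT} applies again. \qed

\subsection{Exceptional times: proof of Theorem \ref{thm:counter}}

Let $X=\sum_{j\ge1}2\eps_j3^{-j}$, with independent $\eps_j$ uniform on $\{0,1\}$, and let $\nu$ be its law. Let $\xi=\mathsf n\,\delta_X$, where $\mathsf n\in\{0,2\}$ is independent of $X$ and $\E[\mathsf n]>1$ is close to $1$.

We first locate the roots. We have $|\Lap\nu(\ii y)|=\prod_{j\ge1}|\cos(y3^{-j})|$. If $|y|\ge3\pi/4$, one of the numbers $|y|3^{-j}$ lies in $[\pi/4,3\pi/4)$. It follows that
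\[
q:=\sup_{|y|\ge y_0}|\Lap\nu(\ii y)|<1\qquad\text{for every }y_0>0 .
\]
Choose $y_0$ so that $\Lap\nu$ is injective on $|z|<2y_0$. Note that $\alpha\downarrow0$ as $\E[\mathsf n]\downarrow1$. We can therefore arrange that $\alpha<y_0$ and $\E[\mathsf n](q+\alpha)<1$. Then $|\Lap\mu(z)|<1$ whenever $0\le\Re z\le\alpha$ and $|\Im z|\ge y_0$. So $\alpha$ is the only root with $\Re\lambda\ge0$.

Each $\nu^{*n}$ is the law of a convergent series of independent discrete variables. By the Jessen--Wintner theorem \cite{JW}, it is either absolutely continuous or singular. Its Fourier transform has constant nonzero modulus along $y=3^k\pi$, so it is singular. Hence the renewal measure $V_\alpha$ is singular.

We construct times $t_n$ and continuous functions $g_n:\R\to[0,1]$, supported in $[0,1]$, by induction. Given $g_1,\dots,g_{n-1}$, use Lemma \ref{lem:Y}(ii) and \eqref{eq:KRT} to choose $t_n>n$ such that
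\[
\E\Big|Y^{g_k}(t_n)-\frac W\beta\int g_k\Big|\le\frac{4^{-n}}n\quad(k<n),\qquad V_\alpha\big([t_n-\tfrac34,t_n-\tfrac14]\big)\ge\frac1{4\beta}.
\]
By singularity, there is a compact Lebesgue null set $K_n\subset[\frac14,\frac34]$ with $V_\alpha(t_n-K_n)\ge1/(5\beta)$. Choose $g_n$ equal to $1$ on $K_n$, with $\int g_n\le1/n$. Put
\[
\varphi(x)=e^{\alpha x}\sum_{n\ge1}4^{-n}g_n(x).
\]
By construction,
\[
4^n\Big(e^{-\alpha t_n}\cZ_{t_n}^\varphi-\beta^{-1}\Lap\varphi(\alpha)W\Big)=U_n+o_\P(1),\qquad U_n=\sum_{k\ge n}4^{n-k}Y^{g_k}(t_n).
\]
We have $0\le U_n\le2Y^{\1_{[0,1]}}(t_n)$, so $(U_n)$ is uniformly integrable by Lemma \ref{lem:Y}(ii). Moreover, $\E[U_n]\ge1/(5\beta)$, and $U_n=0$ whenever the ancestor has no children.

A subsequence of $(U_n)$ therefore converges in distribution to a law on $[0,\infty)$ that has an atom at $0$ and positive mean. This law is non-degenerate and bounded below. The law of $\sqrt W\cN$ is non-degenerate and unbounded below. By the convergence of types theorem, no affine normalization can produce the latter as the limit. \qed

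\end{document}
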